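\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[numbers]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\SC}{\texttt{ScaleCache}}
\newcommand{\LC}{\texttt{LeadCache}}

\title{The Minimax Regret of Caching in Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study online caching in a bipartite network with $n$ users and $m$ caches, where each cache holds $C$ out of $N$ files and serves at most $d$ users. Paria and Sinha bounded the regret of their \LC{} policy over $T$ slots by $\tilde O(n^{3/4}d^{1/4}\sqrt{mCT})$, which is within a factor $\tilde O(n^{3/8})$ of their lower bound. We close this gap. For every $T$ and every $N\ge 2C$, the minimax regret of the worst such network is $\Theta(\min\{nT,\sqrt{nmdCT},n\sqrt{NT}\})$, with absolute constants. We also bound the regret of each individual network. Suppose that user $i$ reaches $\Delta_i$ caches and that $N\ge 2C\max_i\Delta_i$. Then the minimax regret lies between $\Gamma_T/(34\sqrt L)$ and $\Gamma_T=\sum_i\min\{T,\sqrt{\Delta_iCT}\}$, where $L$ is the number of dyadic scales among the user degrees. This determines the regret of every network with comparable user degrees. The factor $\sqrt L$ cannot be removed: two networks with identical degree sequences attain the two ends of the range. Finally, we show that no choice of learning rates makes \LC{} optimal.
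\end{abstract}

\section{Introduction}
In the \textsf{Bipartite Caching} problem, a set $\mathcal I$ of $n$ users is linked to a set $\mathcal J$ of $m$ caches by a bipartite graph $G$. In each time slot, a policy places at most $C$ files from a catalog of size $N\ge C$ in every cache. The users then make their requests, and a request is a \emph{hit} if some cache adjacent to the user holds the file. The requests follow no statistical model, and the policy is compared with the best fixed placement in hindsight.

A second copy of a file within reach of a user earns nothing from that user. The reward is therefore non-linear, and even the best fixed placement is NP-hard to compute \citep{femto}. The best known upper and lower bounds on the regret, both due to Paria and Sinha \citep{PS}, differ by a power of $n$. In this paper we find the correct order, and we determine how far the degrees of a network govern its regret.

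\subsection{Problem Formulation}
Let $\partial^+(i)$ be the set of caches adjacent to user $i$. Write $\Delta_i=|\partial^+(i)|\ge1$ and $\Delta=\max_i\Delta_i$, and suppose that no cache has more than $d$ users. As in \citep{PS}, the request $x_t^i\in\{0,1\}^N$ of user $i$ in slot $t$ has at most one non-zero entry. The set $\mathcal Y$ of configurations consists of all $y=(y^j_f)\in\{0,1\}^{m\times N}$ with $\sum_fy^j_f\le C$ for each cache $j$. The files visible to the users, and the number of hits, are given by
\[
z^i_f(y)=\min\Big\{1,\sum_{j\in\partial^+(i)}y^j_f\Big\},\qquad q(x,y)=\langle x,z(y)\rangle .
\]
A randomized policy $\pi$ chooses $y_t$ before it sees $x_t$. Its regret against an oblivious adversary, and the minimax regret of the network, are
\[
R_T^\pi=\sup_{x_1,\dots,x_T}\Big(\max_{y\in\mathcal Y}\sum_{t=1}^Tq(x_t,y)-\E\sum_{t=1}^Tq(x_t,y_t)\Big),\qquad R_T^*(G)=\inf_\pi R^\pi_T .
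\]
The $\alpha$-regret is obtained by multiplying the maximum by $\alpha$.

User $i$ can see at most $k_i=\min\{\Delta_iC,N\}$ files at a time. Our bounds are stated in terms of
\begin{equation}\label{gamma}
\Gamma_T=\sum_{i\in\mathcal I}\min\{T,\sqrt{k_iT}\}\ \le\ B_T:=\min\{nT,\ \sqrt{nmdCT},\ n\sqrt{NT}\}.
\end{equation}
The inequality follows from Cauchy--Schwarz and $\sum_i\Delta_i\le md$. We write $L$ for the least number of groups into which the users can be divided so that degrees within a group differ by a factor of at most $2$. Thus $L\le1+\log_2(\Delta/\min_i\Delta_i)$.

\section{Background and Related Work}
The bipartite model originates with Shanmugam et al.\ \citep{femto}, who assumed known file popularities. Paschos et al.\ \citep{paschos} gave no-regret gradient policies for coded files. Bhattacharjee et al.\ \citep{BBS} showed that a single cache has minimax regret of order $\sqrt{CT}$ and proved the first lower bounds for networks. Si Salem et al.\ \citep{OMD} treated a single cache with batched requests by mirror descent and rounding.

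For uncoded files in a network, Paria and Sinha \citep{PS} introduced a linearization by \emph{virtual actions} and ran Follow-the-Perturbed-Leader on it. The resulting policy, \LC, has regret $\tilde O(n^{3/4}d^{1/4}\sqrt{mCT})$. They also proved a lower bound of order $\max\{\sqrt n,d\}\sqrt{mCT}$ for biregular networks with $N\ge\max\{2d^2Cm/n,2mC\}$, and gave a polynomial-time variant with $(1-1/e)$-regret $\tilde O(n^{3/4}\sqrt{dmCT})$.

Later work has concerned $\alpha$-regret. Mhaisen et al.\ \citep{mhaisen} combined Euclidean regularization with Madow's sampling to obtain a $(1-1/e)$-regret bound that does not depend on $N$. Si Salem et al.\ \citep{OSM} reduced the $\alpha$-regret problem for a class of submodular rewards, which includes ours, to online convex optimization. We know of no subsequent result that closes the gap for the regret itself.

\paragraph{Where the earlier bounds lose:} Exponential weights over all configurations \citep{CBL} gives only $\tilde O(n\sqrt{mCT})$. \LC{} perturbs the users independently. Their noise averages out, whereas an adversary can make many users act together. The earlier lower bounds use a comparator that never shows a user the same file twice. This spreads the requests over about $\min\{m,d\Delta\}C$ files, although each user sees only $\Delta C$.

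\section{Main Results}
\paragraph{1. The optimal regret:} We give a policy, \SC, with regret at most $\Gamma_T$ on every network (Theorem~\ref{upper}). For all $N\ge2C$ and all $T$, the worst network with parameters $n,m,d$ has minimax regret $\Theta(B_T)$ (Corollary~\ref{cor}). In the main regime this is $\Theta(\sqrt{nmdCT})$, so both bounds of \citep{PS} improve. For example, when $d=\sqrt n$, the coefficient of $\sqrt{mCT}$ was known to lie between $n^{1/2}$ and $\tilde O(n^{7/8})$. Its true order is $n^{3/4}$.

\paragraph{2. A lower bound for every network:} We prove $R^*_T(G)\ge\Gamma_T/(34\sqrt L)$ for every $G$, every $T$ and every $N\ge2\Delta C$ (Theorem~\ref{lower}). A version of the bound holds as soon as $N>\Delta C$. At $N=\Delta C$, it is NP-hard to decide whether the minimax regret is zero.

\paragraph{3. The exact role of the degrees:} It is natural to conjecture that $R_T^*(G)=\Theta(\Gamma_T)$ for all networks once the catalog is large. We disprove this, and show that the factor $\sqrt L$ is sharp even among networks with the same degree sequences (Theorem~\ref{sep}).

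\paragraph{4. Computation:} \SC{} can be run with the optimization oracle used by \LC. A polynomial-time variant has $(1-1/e)$-regret $O(\Gamma_T)$ (Theorem~\ref{eff}). \LC{} itself can lose a factor $n^{1/4}$ however it is tuned (Proposition~\ref{ftpl}).

\section{The \SC{} Policy}
We work with the virtual actions of \citep{PS},
\[
\mathcal Z=\{z\in\{0,1\}^{n\times N}: z\le z(y)\text{ for some }y\in\mathcal Y\}.
\]
For $z\in\mathcal Z$, let $\psi(z)$ be a configuration with $z\le z(\psi(z))$. Algorithm~\ref{alg} follows the regularized leader \citep{nesterov} over $\mathcal K=\operatorname{conv}\mathcal Z$. It uses a separate learning rate for each user, in the spirit of \citep{DHS}.

\begin{algorithm}[h]
\caption{The \SC{} Policy}\label{alg}
\begin{algorithmic}[1]
\STATE $X_1\gets0$
\FOR{$t=1,2,\dots$}
\STATE $\mathcal A_t\gets\{i:k_i<t\}$, and $\eta^i_t\gets\sqrt{k_i/t}$ for each user $i$
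\STATE $\bar z_t\gets\arg\max_{z\in\mathcal K}\ \langle X_t,z\rangle-\Lambda_t(z)$, where $\Lambda_t(z)=\sum_i\|z^i\|_2^2/(2\eta^i_t)$
\STATE Draw $z_t\in\mathcal Z$ with mean $\bar z_t$, and load $y_t\gets\psi(z_t)$
\STATE Observe $x_t$. Set $g^i_t\gets x^i_t\one(i\in\mathcal A_t)$ and $X_{t+1}\gets X_t+g_t$
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{theorem}\label{upper}
For every network and all $C,N,T$, Algorithm~\ref{alg} has regret at most $\frac52\Gamma_T$. If $T$ is known and $\mathcal A_T,\eta^i_T$ are used in every slot, its regret is at most $\Gamma_T$. In particular, $R_T^*(G)\le\Gamma_T\le B_T$.
\end{theorem}

\paragraph{Proof outline:} The analysis is the standard one for a quadratic regularizer. The block of user $i$ has squared norm at most $k_i$ in a virtual action and at most $1$ in a request, so the bound splits over the users. See Section~\ref{p-upper}.

\medskip
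In slot $t$, \LC{} loads a configuration that maximizes
\begin{equation}\label{oracle}
\sum_{i,f}(\theta^i_f)^+z^i_f(y)
\end{equation}
for $\theta=\sum_{s<t}x_s+\eta_t\gamma$, where $\gamma$ is a standard Gaussian vector and $\eta_t$ is a scalar. The next result shows that the power of $n$ in the bound of \citep{PS} is attained by that policy, so a different policy is needed. The proof is in Section~\ref{p-ftpl}.

\begin{proposition}\label{ftpl}
Let $C=1$ and $N\ge2$, and let $m\ge4$ be even. There is a network with $m$ caches, $n=2m$ and $d=3$ such that, for all large $T$ and all deterministic $\eta_1,\dots,\eta_T>0$, \LC{} has regret at least $c\,n^{5/4}\sqrt T$. Here $c>0$ is absolute. On this network $R_T^*\le2n\sqrt T$.
\end{proposition}

\subsection{Implementation}
Maximizing \eqref{oracle} is the same as maximizing $\langle\theta,z\rangle$ over $\mathcal Z$. We call this an \emph{oracle call}. It is NP-hard in general, so we also consider the relaxation used in \citep{PS},
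\[
\mathcal Z_{\rm rel}=\Big\{z\in[0,1]^{n\times N}: z^i_f\le\sum_{j\in\partial^+(i)}y^j_f\text{ for some }y\in[0,1]^{m\times N}\text{ with }\sum_fy^j_f\le C\text{ for all }j\Big\}.
\]

\begin{theorem}\label{eff}
\textup{(a)} There is a policy that makes $t$ oracle calls in slot $t$ and has regret at most $9\Gamma_T$ for all $T$.

\textup{(b)} Let $\alpha=1-(1-1/\Delta)^\Delta>1-1/e$. There is a policy that solves one convex quadratic program of polynomial size per slot and has $\alpha$-regret at most $\frac52\alpha\Gamma_T$ for all $T$.
\end{theorem}

Part (a) uses the Frank--Wolfe method \citep{jaggi}. Part (b) follows the relax-and-round scheme of \citep{PS,mhaisen,OSM}, with our learning rates. See Section~\ref{p-eff}.

\section{A Minimax Lower Bound}
\begin{theorem}[Regret Lower Bound]\label{lower}
For every network, every $T\ge1$ and every $N>\Delta C$,
\[
R^*_T(G)\ge\Big(1-\frac{\Delta C}{N}\Big)\Big(1-\frac{\Delta C}{2N}\Big)\frac{\Gamma_T}{2\sqrt{40L}} .
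\]
In particular, $R_T^*(G)\ge\Gamma_T/(34\sqrt L)$ when $N\ge2\Delta C$.
\end{theorem}

\paragraph{Proof outline:} We take a configuration that maximizes a weighted coverage objective, and build a request distribution for which it is exactly optimal. We never need to know what this configuration looks like. We then pair up the files, as in the single-cache bound of \citep{BBS}. Exchanging the two files of a pair in all caches preserves optimality. The requests are coupled so that the users affected by an exchange favor the same side of it in any given slot. In hindsight, the comparator picks the better side of each pair. See Section~\ref{p-lower}.

\begin{corollary}\label{cor}
\textup{(a)} If the user degrees are within a factor $2$ of each other and $N\ge2\Delta C$, then $\Gamma_T/34\le R_T^*(G)\le\Gamma_T$. In particular, every biregular network with cache degree $d$ and $N\ge 2\Delta C$ has
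\[
R_T^*(G)=\Theta\big(\min\{nT,\sqrt{nmdCT}\}\big).
\]
\textup{(b)} Let $d\le n\le md$ and $N\ge2C$. Among networks with $n$ users, $m$ caches and cache degrees at most $d$, we have $B_T/68\le\max_GR^*_T(G)\le B_T$.
\end{corollary}
\begin{proof}
Part (a) is the case $L=1$ of Theorems~\ref{upper} and~\ref{lower}. For (b), put $\Delta=\lfloor\min\{md/n,N/(2C)\}\rfloor$, so that $1\le\Delta\le m$. Go through the caches cyclically, giving each user the next $\Delta$ of them. Every cache gets at most $\lceil n\Delta/m\rceil\le d$ users. Since $\Delta C\ge\frac14\min\{mdC/n,N\}$, we have $\Gamma_T\ge B_T/2$, and (a) applies.
\end{proof}

\paragraph{The size of the catalog:} The condition $N>\Delta C$ in Theorem~\ref{lower} marks a real threshold. Take $C=1$ and $N=3$. Given a graph, create a cache for each vertex and for each edge. For each edge, create a user adjacent to the cache of that edge and to the caches of its two ends, so that $N=\Delta C$. If the graph is $3$-colorable, some configuration shows every file to every user, and $R^*_T=0$. Otherwise, a single uniformly random request by a uniformly random user shows that $R^*_T\ge1/(3n)$. Hence it is NP-hard to approximate $R^*_T$ within any factor when $N=\Delta C$.

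\section{Networks with Unequal Degrees}
Theorems~\ref{upper} and~\ref{lower} leave a factor $\sqrt L$ when the user degrees span many scales. Neither bound can be improved.

\begin{theorem}\label{sep}
For every $L\ge1$ there are networks $G$ and $G'$ with the same degree sequences on both sides, user degrees $1,4,\dots,4^{L-1}$, and $n\le64^L$ users, such that for all $C$, all $N\ge2\Delta C$ and all $T\ge\Delta C$,
\[
\frac{\Gamma_T}{34\sqrt L}\le R^*_T(G)\le\frac{68\,\Gamma_T}{\sqrt L},\qquad\qquad\frac{\Gamma_T}{34}\le R^*_T(G')\le\Gamma_T .
\]
\end{theorem}

Thus the degree sequences determine the minimax regret up to a factor $\Theta(\sqrt L)$ and no better. In these examples $L$ has order $\log n$.

\paragraph{Proof outline:} In $G'$, users of different degrees have separate caches, so their regrets add. In $G$, the users of each degree form a block design on common caches. We split the demand seen by the caches into a diffuse part and a concentrated part. For a given file, the diffuse part matters only at degrees close to the reciprocal of the fraction of caches that hold the file. The concentrated parts at different degrees are nearly orthogonal. The $L$ scales therefore add in squares. See Section~\ref{p-sep}.

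\section{Conclusion and Future Work}
We determined the minimax regret of \textsf{Bipartite Caching} up to absolute constants, both in the worst case over networks and for each network with comparable user degrees and $N\ge2\Delta C$. For the remaining networks with $N\ge2\Delta C$, we gave the best bounds that the degrees allow. We do not know which finer property of the graph locates the regret within this $\sqrt L$ window. We also leave open whether the optimal regret can be reached with a single oracle call per slot.

\begin{thebibliography}{99}\small
\bibitem{BBS} R.~Bhattacharjee, S.~Banerjee and A.~Sinha. Fundamental limits on the regret of online network-caching. \emph{Proc.\ ACM Meas.\ Anal.\ Comput.\ Syst.}, 4(2), 2020.
\bibitem{burk} D.~L.~Burkholder. Distribution function inequalities for martingales. \emph{Ann.\ Probab.}, 1(1), 1973.
\bibitem{CBL} N.~Cesa-Bianchi and G.~Lugosi. \emph{Prediction, Learning, and Games}. Cambridge University Press, 2006.
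\bibitem{DHS} J.~Duchi, E.~Hazan and Y.~Singer. Adaptive subgradient methods for online learning and stochastic optimization. \emph{JMLR}, 12, 2011.
\bibitem{GW} M.~X.~Goemans and D.~P.~Williamson. New $\frac34$-approximation algorithms for the maximum satisfiability problem. \emph{SIAM J.\ Discrete Math.}, 7(4), 1994.
\bibitem{jaggi} M.~Jaggi. Revisiting Frank--Wolfe: projection-free sparse convex optimization. \emph{ICML}, 2013.
\bibitem{madow} W.~G.~Madow. On the theory of systematic sampling, II. \emph{Ann.\ Math.\ Statist.}, 20(3), 1949.
\bibitem{mhaisen} N.~Mhaisen, A.~Sinha, G.~Paschos and G.~Iosifidis. Optimistic no-regret algorithms for discrete caching. \emph{Proc.\ ACM Meas.\ Anal.\ Comput.\ Syst.}, 6(3), 2022.
\bibitem{nesterov} Y.~Nesterov. Primal-dual subgradient methods for convex problems. \emph{Math.\ Program.}, 120, 2009.
\bibitem{PS} D.~Paria and A.~Sinha. \LC: regret-optimal caching in networks. \emph{NeurIPS}, 2021. arXiv:2009.08228.
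\bibitem{paschos} G.~Paschos, A.~Destounis, L.~Vigneri and G.~Iosifidis. Learning to cache with no regrets. \emph{INFOCOM}, 2019.
\bibitem{RST} A.~Rakhlin, K.~Sridharan and A.~Tewari. Online learning via sequential complexities. \emph{JMLR}, 16, 2015.
\bibitem{femto} K.~Shanmugam, N.~Golrezaei, A.~Dimakis, A.~Molisch and G.~Caire. FemtoCaching: wireless content delivery through distributed caching helpers. \emph{IEEE Trans.\ Inform.\ Theory}, 59(12), 2013.
\bibitem{OMD} T.~Si~Salem, G.~Neglia and S.~Ioannidis. No-regret caching via online mirror descent. arXiv:2101.12588.
\bibitem{OSM} T.~Si~Salem, G.~\"Ozcan, I.~Nikolaou, E.~Terzi and S.~Ioannidis. Online submodular maximization via online convex optimization. arXiv:2309.04339.
\bibitem{szarek} S.~J.~Szarek. On the best constants in the Khinchin inequality. \emph{Studia Math.}, 58, 1976.
\end{thebibliography}

\section{Supplementary Material}

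\subsection{Proof of Theorem \ref{upper}}\label{p-upper}
The argument applies to any compact convex set $\mathcal K\supseteq\mathcal Z$. Put
\[
F_t(z)=\langle X_t,z\rangle-\Lambda_t(z),\qquad \Phi_t(X)=\max_{z\in\mathcal K}\big(\langle X,z\rangle-\Lambda_t(z)\big).
\]
Since $F_t$ is quadratic, the first-order condition at its maximizer gives
\begin{equation}\label{strong}
F_t(z)\le F_t(\bar z_t)-\Lambda_t(z-\bar z_t)\qquad(z\in\mathcal K).
\end{equation}
Add $\langle g_t,z\rangle$ to both sides and maximize over $z$. As $\|g_t^i\|_2\le\one(i\in\mathcal A_t)$, we get
\[
\Phi_t(X_{t+1})\le\Phi_t(X_t)+\langle g_t,\bar z_t\rangle+\frac12\sum_{i\in\mathcal A_t}\eta^i_t .
\]
The rates are non-increasing, so $\Phi_{t+1}\le\Phi_t$. Also $\Phi_1(0)=0$. Summing over $t$ shows that, for every $u\in\mathcal K$,
\begin{equation}\label{ftrl}
\sum_{t=1}^T\langle g_t,u-\bar z_t\rangle\le\Lambda_T(u)+\frac12\sum_{t=1}^T\sum_{i\in\mathcal A_t}\eta^i_t .
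\end{equation}

Fix $y\in\mathcal Y$, and let $u\in\mathcal Z$ be $z(y)$ with the blocks of users outside $\mathcal A_T$ set to zero. Let $\Gamma'=\sum_{i\in\mathcal A_T}\sqrt{k_iT}\le\Gamma_T$. Since $\|u^i\|_2^2\le k_i$, we have $\Lambda_T(u)\le\Gamma'/2$. The last term in \eqref{ftrl} is at most $\Gamma'$. Passing from $x_t$ to $g_t$ discards at most $\sum_i\min\{T,k_i\}\le\Gamma_T$ requests in total. Hence
\begin{equation}\label{core}
\sum_{t=1}^Tq(x_t,y)-\sum_{t=1}^T\langle g_t,\bar z_t\rangle\le\frac52\Gamma_T .
\end{equation}
For $\mathcal K=\operatorname{conv}\mathcal Z$ we have $\E q(x_t,y_t)\ge\E\langle g_t,z_t\rangle=\langle g_t,\bar z_t\rangle$, which proves the first claim.

If $\mathcal A_T$ and $\eta^i_T$ are used throughout, the last term in \eqref{ftrl} equals $\Gamma'/2$, and at most $T|\mathcal I\setminus\mathcal A_T|=\Gamma_T-\Gamma'$ requests are discarded. The regret is then at most $\Gamma_T$. \qed

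\subsection{Proof of Proposition \ref{ftpl}}\label{p-ftpl}
Arrange the caches in a cycle. Give each cache a \emph{probe} user adjacent to it alone, and each pair of neighboring caches a \emph{link} user adjacent to both. Theorem~\ref{upper} gives $R_T^*\le 2n\sqrt T$. Let $\tau=\lceil m^{1/4}\sqrt T\rceil$. We show that \LC{} has regret $\Omega(m\tau)$. All asymptotics are for $T\to\infty$ with $m,N$ fixed.

\paragraph{Case 1: at least $\tau$ slots have $\eta_t\ge\tau$.} In exactly $\tau$ such slots, let all probes request file $1$. Make no other requests. Consider a cache with probe $i$ and links $e,e'$. The event
\[
\gamma^i_2>1+|\gamma^i_1|+|\gamma^e_1|+|\gamma^{e'}_1|
\]
has an absolute positive probability. On this event, in each of the chosen slots, replacing file $1$ by file $2$ in this cache strictly increases \eqref{oracle}. So probe $i$ always misses, while a fixed configuration serves every request.

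\paragraph{Case 2: fewer than $\tau$ slots have $\eta_t\ge\tau$.} Let $A$ and $B$ be the two configurations that alternate files $1$ and $2$ around the cycle, and let $M=\lfloor T/5\rfloor$. In the first $2M$ slots, all links request $1,2,1,2,\dots$. The configuration $A$ serves all these requests. Next, take $2M$ later slots with $\eta_t<\tau$ and group them into $M$ successive pairs. In each pair, toss a fair coin. According to its outcome, the probes request the contents of their caches under $A$ and then under $B$, or in the reverse order. Make no other requests.

The configuration $A$ earns $m$ per pair. \LC{} earns at most $m/2$ in expectation in the first slot of a pair. Consider the second slot $t$ of pair $s$, and suppose that $A$ was requested first. The other case is symmetric.

Any configuration other than $A,B$ hides file $1$ or file $2$ from some link, so its unperturbed score is at least $M$ below that of $A$. The noise changes each score by at most $\tau\|\gamma\|_1$. Let $\mathcal E=\{2\tau\|\gamma\|_1<T^{3/4}\}$, so that $\delta=\Pb(\mathcal E^c)=o(1/T)$. On $\mathcal E$, \LC{} plays $A$ or $B$. It earns nothing with $A$, and it can play $B$ only on the event
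\[
\mathcal F_s=\Big\{\sum_{j=1}^m(s+\eta_ta_j)^+\le\sum_{j=1}^m(s-1+\eta_tb_j)^+\Big\}.
\]
Here $a_j,b_j$ are the noise coordinates of the $j$th probe for its files under $A,B$.

Let $\Psi$ be the standard normal tail function. Replacing $s$ by $s-1$ on the left enlarges $\mathcal F_s$ and makes the two sides exchangeable. Almost surely they are then equal only if all $2m$ terms vanish. Hence
\[
\Pb(\mathcal F_s)\le\tfrac12+2^{1-2m}\Psi\big((s-1)/\tau\big),
\]
and these excesses over $\frac12$ sum over $s$ to at most $2^{1-2m}\tau$. For $s>T^{3/4}+1$, all terms are positive on $\mathcal E$, and so
\[
\Pb(\mathcal F_s)\le\delta+\Psi\big(\sqrt{m/2}/\tau\big)\le\delta+\frac12-\frac{\sqrt m}{4\tau}.
\]
The expected regret is therefore at least
\[
m\Big((M-T^{3/4}-1)\frac{\sqrt m}{4\tau}-2^{1-2m}\tau-2M\delta\Big)=m\tau\Big(\frac1{20}-2^{1-2m}-o(1)\Big),
\]
which exceeds $m\tau/25$ for large $T$. \qed

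\subsection{Proof of Theorem \ref{eff}}\label{p-eff}
(a) Since $X^i_t=0$ for $i\notin\mathcal A_t$, the maximizer $\bar z_t$ lies in the face $\mathcal K_t$ of $\operatorname{conv}\mathcal Z$ on which these blocks vanish. One oracle call maximizes a linear function over $\mathcal K_t$. Start from $w_0=0$. For $s=0,\dots,t-1$, let $v_s\in\mathcal Z\cap\mathcal K_t$ maximize $\langle\nabla F_t(w_s),\cdot\rangle$, and put $w_{s+1}=w_s+\frac2{s+2}(v_s-w_s)$.

For $v,w\in\mathcal K_t$ we have $\|v^i-w^i\|_2^2\le2k_i$, so $\Lambda_t(v-w)\le\beta_t:=\sum_{i\in\mathcal A_t}\sqrt{k_it}$. By concavity, the gaps $\delta_s=F_t(\bar z_t)-F_t(w_s)$ satisfy
\[
\delta_{s+1}\le\frac s{s+2}\delta_s+\frac{4\beta_t}{(s+2)^2}.
\]
Induction gives $\delta_s\le4\beta_t/(s+2)$ for $s\ge1$. By \eqref{strong} and Cauchy--Schwarz,
\[
\langle g_t,\bar z_t-w_t\rangle\le\Big(2\Lambda_t(\bar z_t-w_t)\sum_{i\in\mathcal A_t}\eta^i_t\Big)^{1/2}\le\frac{\sqrt8\,\beta_t}t .
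\]
These errors sum to at most $2\sqrt8\,\Gamma_T$. The point $w_t$ is an explicit convex combination of $v_0,\dots,v_{t-1}$, and the oracle supplies a configuration for each $v_s$. Sample from this combination. By \eqref{core}, the regret is at most $(\frac52+2\sqrt8)\Gamma_T\le9\Gamma_T$.

\medskip
(b) Take $\mathcal K=\mathcal Z_{\rm rel}$. The quadratic program returns $\bar z_t$ together with a fractional allocation $y$. Increase $y$ until each cache has total mass $C$. Madow's scheme \citep{madow} samples $C$ files with any prescribed inclusion probabilities in $[0,1]$ that sum to $C$. Apply it independently in each cache. As in \citep{GW}, the AM--GM inequality and concavity show that user $i$ sees file $f$ with probability
\[
1-\prod_{j\in\partial^+(i)}(1-y^j_f)\ge1-\big(1-\bar z^i_{tf}/\Delta\big)^\Delta\ge\alpha\bar z^i_{tf}.
\]
Thus $\E q(x_t,y_t)\ge\alpha\langle g_t,\bar z_t\rangle$. Multiplying \eqref{core} by $\alpha$ finishes the proof. \qed

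\subsection{Proof of Theorem \ref{lower}}\label{p-lower}
Put $k=\Delta C<N$, so that $k_i=\Delta_iC$. Let $r_i=\min\{T,\sqrt{k_iT}\}$ and $r=\min\{T,\sqrt{kT}\}$. Then $r_i\le r$ and $rk_i\le r_ik$. Let $S_i(y)$ be the set of files visible to user $i$ under $y$.

\paragraph{(A) A reference configuration:} Choose $y^\circ\in\mathcal Y$ to maximize
\[
W(y)=\sum_i|S_i(y)|/k_i .
\]
Write $S_i=S_i(y^\circ)$ and $s_i=|S_i|\le k_i$. If each cache holds an independent uniformly random set of $C$ files, then $\E|S_i(y)|\ge k_i-\binom{\Delta_i}2C^2/N\ge k_i-k_i^2/(2N)$. The maximality of $y^\circ$ therefore gives $\sum_i(1-s_i/k_i)\le\sum_ik_i/(2N)$. Consequently,
\begin{equation}\label{cover}
\sum_ir_i\Big(1-\frac{s_i}{k_i}\Big)\le\frac r{2N}\sum_ik_i\le\frac k{2N}\Gamma_T .
\end{equation}

\paragraph{(B) Pairing the files:} Partition the catalog into blocks consisting of $\lfloor N/2\rfloor$ pairs and, if $N$ is odd, one singleton. A pair \emph{splits} user $i$ if exactly one of its files lies in $S_i$. Let $e_i$ be the number of such pairs. For a uniformly random partition,
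\[
\E e_i=\Big\lfloor\frac N2\Big\rfloor\frac{2s_i(N-s_i)}{N(N-1)}\ge s_i\Big(1-\frac kN\Big).
\]
By \eqref{cover}, we can fix a partition for which
\begin{equation}\label{split}
\sum_i\frac{r_ie_i}{k_i}\ge\Big(1-\frac kN\Big)\Big(1-\frac k{2N}\Big)\Gamma_T .
\end{equation}

\paragraph{(C) The request distribution:} The \emph{list} of user $i$ consists of the blocks that meet $S_i$. There are at most $k_i$ of them. Pad the list to exactly $k_i$ entries with empty blocks private to that user. In each slot $t$, every block $P$ receives a uniform variable $U_{tP}\in[0,1]$ and a uniform sign $\sigma_{tP}$, all independent. Each user selects the block $P$ on its list with the smallest $U_{tP}$, and acts as follows.
\begin{itemize}
\item If $P$ is a pair that splits $i$, the user requests the file of $P$ in $S_i$ when $\sigma_{tP}=1$, and the other file when $\sigma_{tP}=-1$.
\item Otherwise, using a private coin, the user requests each file of $P$ with probability $1/2$, and makes no request with the remaining probability.
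\end{itemize}
User $i$ requests any given file with probability at most $1/(2k_i)$, with equality for the files in $S_i$. Hence, for every $y\in\mathcal Y$,
\[
\E q(x_t,y)\le W(y)/2\le W(y^\circ)/2=\E q(x_t,y^\circ).
\]
The slots are independent, so every online policy earns at most $TW(y^\circ)/2$ in expectation.

\paragraph{(D) The comparator:} Given a sign $\xi_P$ for each pair, obtain $y^\xi$ from $y^\circ$ by exchanging, in all caches, the two files of each pair with $\xi_P=-1$. Let $D_{tP}$ count the users that are split by $P$ and select $P$ in slot $t$. Such a user gets a hit under $y^\xi$ exactly when $\xi_P\sigma_{tP}=1$. For a user that selects a block which does not split it, the outcome does not depend on $\xi$. Thus
\[
q(x_t,y^\xi)=c_t+\frac12\sum_P\xi_P\sigma_{tP}D_{tP},
\]
where $c_t$ does not depend on $\xi$. The signs $\sigma$ are independent of the counts $D$, so taking all $\xi_P=1$ shows that $\E c_t=W(y^\circ)/2$.

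Now choose $\xi$ in hindsight. Khintchine's inequality \citep{szarek} states that $\E|\sum_t\sigma_ta_t|\ge\|a\|_2/\sqrt2$. With $D_P=(D_{tP})_{t\le T}$, the expected regret of every policy is therefore at least
\begin{equation}\label{khin}
\frac12\sum_P\E\Big|\sum_t\sigma_{tP}D_{tP}\Big|\ge\frac1{2\sqrt2}\sum_P\E\|D_P\|_2 .
\end{equation}

\paragraph{(E) Estimating the fluctuations:} Write $D_P=\sum_{\ell=1}^LD_P^\ell$ according to the $L$ groups of users. The summands are non-negative vectors, so
\begin{equation}\label{groups}
\|D_P\|_2\ge\Big(\sum_\ell\|D^\ell_P\|_2^2\Big)^{1/2}\ge\frac1{\sqrt L}\sum_\ell\|D_P^\ell\|_2 .
\end{equation}
Fix $P$ and $\ell$. Let $\kappa$ be the largest $k_i$ in group $\ell$, and let $\nu$ be the number of users in this group that $P$ splits. Given $(U_{tP})_{t\le T}$, such a user selects $P$ in slot $t$ with probability $(1-U_{tP})^{k_i-1}\ge(1-U_{tP})^{\kappa-1}$. By Jensen's inequality,
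\[
\E\|D^\ell_P\|_2\ge\nu\,\E\sqrt V,\qquad V=\sum_t(1-U_{tP})^{2\kappa-2}.
\]
The variable $V$ is a sum of independent terms in $[0,1]$ and has mean $a=T/(2\kappa-1)$. So $\E V^2\le a^2+a$, and H\"older's inequality gives
\[
\E\sqrt V\ge\frac{(\E V)^{3/2}}{(\E V^2)^{1/2}}\ge\frac a{\sqrt{1+a}} .
\]
For each user $i$ in the group we have $a\ge T/(4k_i)$, whence
\[
\E\sqrt V\ge\frac{T/k_i}{\sqrt{16+4T/k_i}}\ge\frac{r_i}{\sqrt{20}\,k_i}.
\]
Summing over $P$ and $\ell$ yields $\sum_{P,\ell}\E\|D_P^\ell\|_2\ge\frac1{\sqrt{20}}\sum_ir_ie_i/k_i$. Together with \eqref{split}, \eqref{khin} and \eqref{groups}, this proves the first bound. The second follows because $\frac12\cdot\frac34/(2\sqrt{40})>1/34$. \qed

\subsection{Proof of Theorem \ref{sep}}\label{p-sep}
\paragraph{(A) The networks:} We first build a network $H$ whose caches are the elements of the field of order $m_0=4^L$. For $0\le\ell<L$, fix a set $V_\ell$ of $4^\ell$ field elements. For each pair $(a,b)$ of field elements with $a\neq0$, create $2^{L-1-\ell}$ users of \emph{level} $\ell$ adjacent to the caches $aV_\ell+b$. Level $\ell$ has $n_02^{-\ell}$ users, where $n_0=2^{L-1}m_0(m_0-1)$. Under the hypotheses of the theorem,
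\begin{equation}\label{gammaH}
\Gamma_T(H)=Ln_0\sqrt{CT}.
\end{equation}
Let $J$ be the neighborhood of a uniformly random user of level $\ell$. The affine group is $2$-transitive, so for distinct caches $j,j'$,
\begin{equation}\label{design}
\Pb(j\in J)=\frac{4^\ell}{m_0},\qquad\Pb(j,j'\in J)=\frac{4^\ell(4^\ell-1)}{m_0(m_0-1)}\le\Big(\frac{4^\ell}{m_0}\Big)^2 .
\end{equation}
In particular, every cache has degree $d=n_0(2^L-1)/m_0$.

Let $G$ consist of $2^L-1$ disjoint copies of $H$. Let $G'$ consist, for each $\ell$, of $m_02^{-\ell}$ disjoint complete bipartite networks with $d$ users and $4^\ell$ caches. Both networks have $m_0(2^L-1)$ caches of degree $d$ and $(2^L-1)n_02^{-\ell}$ users of degree $4^\ell$. The total number of users is less than $2^L\cdot2n_0<64^L$.

Theorems~\ref{upper} and~\ref{lower} give the upper bound for $G'$ and the lower bound for $G$. For the lower bound for $G'$, use the distribution of Section~\ref{p-lower} independently in each component. Each component has a single user degree, and the expected regrets add. Since a policy for $H$ can be run separately in each copy, it remains by \eqref{gammaH} to prove
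\begin{equation}\label{goal}
R^*_T(H)\le68\,n_0\sqrt{CLT}.
\end{equation}

\paragraph{(B) Splitting the demand:} From now on, norms and inner products of functions on the caches, or on the users of one level, refer to the uniform probability measure. We write $\E_\ell$ for the average over the users of level $\ell$. If a set $S$ contains a fraction $\rho$ of the caches and $Z=|J\cap S|$, then \eqref{design} gives
\begin{equation}\label{overlap}
\|(Z-1)^+\|_2^2\le\E_\ell[Z(Z-1)]\le(4^\ell\rho)^2 .
\end{equation}

\begin{lemma}\label{decomp}
Let $h$ be a $\{0,1\}$-valued function on the users of level $\ell$, with mean $\mu$. Let $p(j)$ be the average of $h$ over the level-$\ell$ users adjacent to cache $j$. Then $p=\mu+w+b$, where
\[
\|w\|_4^2\le2^{-\ell}\mu,\qquad0\le b\le1,\qquad\|b\|_1\le4^{-\ell}\mu .
\]
\end{lemma}
\begin{proof}
For every function $v$ on the caches,
\begin{equation}\label{adjoint}
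\E_\ell\Big[h\sum_{j\in J}v(j)\Big]=4^\ell\langle p,v\rangle .
\end{equation}
Taking $v=1$ shows that $p$ has mean $\mu$. If $v$ has mean zero, then \eqref{design} gives $\E_\ell(\sum_{j\in J}v(j))^2\le4^\ell\|v\|_2^2$. Taking $v=p-\mu$ in \eqref{adjoint} and applying Cauchy--Schwarz, we obtain $\|p-\mu\|_2^2\le4^{-\ell}\mu$.

Set $w=\min\{p,\sqrt\mu\}-\mu$ and $b=(p-\sqrt\mu)^+$. Then $|w|\le\sqrt\mu$ and $|w|\le|p-\mu|$, so $\|w\|_4^4\le4^{-\ell}\mu^2$. Next, take $S=\{j:p(j)>\sqrt\mu\}$ in \eqref{overlap}. Since $Z\le1+(Z-1)^+$,
\[
4^\ell\langle p,\one_S\rangle=\E_\ell[hZ]\le\mu+\sqrt\mu\,4^\ell\rho .
\]
This rearranges to $4^\ell\|b\|_1\le\mu$.
\end{proof}

\paragraph{(C) A martingale estimate:} Let $\epsilon_1,\dots,\epsilon_T$ be independent uniform signs. A sequence is \emph{predictable} if its $t$th term is a function of $\epsilon_1,\dots,\epsilon_{t-1}$. The following inequality is of Burkholder--Davis--Gundy type \citep{burk}, and we include a short proof.

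\begin{lemma}\label{mart}
Let $(g_t)$ be predictable with values in a Euclidean space. Put $Y=\sum_t\epsilon_tg_t$ and $Q=\sum_t\|g_t\|^2$. For every $\tau>0$,
\[
\E(\|Y\|-\tau)^+\le6\,\E\min\{\sqrt Q,\ Q^2/\tau^3\}.
\]
\end{lemma}
\begin{proof}
Write $Y_t,Q_t$ for the partial sums, and $\E^{t}$ for expectation given $\epsilon_1,\dots,\epsilon_{t-1}$. By concavity of the square root,
\[
\E^t\sqrt{\|Y_t\|^2+Q_t}\le\sqrt{\|Y_{t-1}\|^2+Q_{t-1}+2\|g_t\|^2}\le\sqrt{\|Y_{t-1}\|^2+Q_{t-1}}+2\big(\sqrt{Q_t}-\sqrt{Q_{t-1}}\big).
\]
Hence $\E\|Y\|\le2\E\sqrt Q$. Expanding the fourth power, and using that $\|Y_t\|^2$ is a submartingale, we have
\[
\E^t\|Y_t\|^4-\|Y_{t-1}\|^4\le6\|g_t\|^2\,\E^t\|Y_t\|^2\le6\|g_t\|^2\,\E^t\|Y\|^2 .
\]
So $\E\|Y\|^4\le6\E[Q\|Y\|^2]$, and Cauchy--Schwarz gives $\E\|Y\|^4\le36\E Q^2$.

Split $Y=Y'+Y''$, where $Y'$ collects the terms with $Q_t\le\tau^2$. This split is predictable. The sums of squared increments of $Y'$ and $Y''$ are at most $\min\{Q,\tau^2\}$ and $Q\one(Q>\tau^2)$, respectively. Since $(x-\tau)^+\le x^4/(9\tau^3)$ for $x\ge0$,
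\[
\E(\|Y\|-\tau)^+\le\frac{\E\|Y'\|^4}{9\tau^3}+\E\|Y''\|\le4\,\E\frac{\min\{Q,\tau^2\}^2}{\tau^3}+2\,\E\big[\sqrt Q\,\one(Q>\tau^2)\big].
\]
Both integrands on the right are at most $\min\{\sqrt Q,Q^2/\tau^3\}$.
\end{proof}

\paragraph{(D) Bounding the regret of $H$:} We use the theorem of Rakhlin, Sridharan and Tewari \citep[Theorem 7]{RST}. For finite sets of actions and outcomes, it states that the minimax regret of randomized policies satisfies
\begin{equation}\label{rad}
R^*_T\le2\sup\ \E\max_{y\in\mathcal Y}\sum_{t=1}^T\epsilon_tq(x_t,y),
\end{equation}
where the supremum is over predictable request sequences $(x_t)$.

Fix such a sequence. Let $h_{t\ell f}$ indicate which users of level $\ell$ request $f$ in slot $t$. Lemma~\ref{decomp} provides predictable $\mu_{t\ell f},w_{t\ell f},b_{t\ell f}$. Each user makes at most one request per slot, so
\begin{equation}\label{budget}
\sum_{t,\ell,f}\mu_{t\ell f}\le LT .
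\end{equation}
A hat will denote a signed sum over time, as in $\hat h_{\ell f}=\sum_t\epsilon_th_{t\ell f}$. Note that $|\hat\mu_{\ell f}|=|\E_\ell\hat h_{\ell f}|\le\|\hat h_{\ell f}\|_2$.

\paragraph{D.1 Linearization:} Fix $y\in\mathcal Y$. Let $S_f$ be the set of caches holding $f$, and let $\rho_f=|S_f|/m_0$, so that $\sum_f\rho_f\le C$. With $Z_f=|J\cap S_f|$,
\[
\frac1{n_0}\sum_t\epsilon_tq(x_t,y)=\sum_{\ell,f}I_{\ell f},\qquad I_{\ell f}=2^{-\ell}\,\E_\ell\big[\hat h_{\ell f}\one(Z_f\ge1)\big].
\]
Files with $\rho_f=0$ contribute nothing and are omitted. Put $u=4^\ell\rho_f$. If $u>1$, then
\[
I_{\ell f}\le2^{-\ell}\|\hat h_{\ell f}\|_2=\sqrt{\rho_f}\,u^{-1/2}\|\hat h_{\ell f}\|_2 .
\]
If $u\le1$, write $\one(Z_f\ge1)=Z_f-(Z_f-1)^+$. By \eqref{overlap}, \eqref{adjoint} and H\"older's inequality,
\begin{align*}
I_{\ell f}&\le2^\ell\langle\one_{S_f},\hat\mu_{\ell f}+\hat w_{\ell f}+\hat b_{\ell f}\rangle+2^{-\ell}u\|\hat h_{\ell f}\|_2\\
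&\le\sqrt{\rho_f}\Big(2u^{1/2}\|\hat h_{\ell f}\|_2+u^{1/4}2^{\ell/2}\|\hat w_{\ell f}\|_4\Big)+2^\ell\langle\one_{S_f},\hat b_{\ell f}\rangle .
\end{align*}
Define
\[
\phi(u)=\min\{u^{1/4},u^{-1/2}\},\qquad\Xi_{\ell f}=2\|\hat h_{\ell f}\|_2+2^{\ell/2}\|\hat w_{\ell f}\|_4,\qquad Y_{af}=\sum_{\ell\le a}2^\ell\hat b_{\ell f}.
\]
Let $a(f)$ be the largest level $a\in\{0,\dots,L-1\}$ with $4^a\rho_f\le1$. We have shown that
\begin{equation}\label{two}
\frac1{n_0}\sum_t\epsilon_tq(x_t,y)\le\sum_{\ell,f}\sqrt{\rho_f}\,\phi(4^\ell\rho_f)\,\Xi_{\ell f}+\sum_f\sqrt{\rho_f}\,\|Y_{a(f)f}\|_2 .
\end{equation}
We now bound both sums by quantities that do not depend on $y$.

\paragraph{D.2 The diffuse part:} Summing two geometric series gives $\sum_\ell\phi(4^\ell\rho)^2\le2+\frac43<4$ for every $\rho>0$. By Cauchy--Schwarz, the first sum in \eqref{two} is at most $2\sqrt C\,(\sum_{\ell,f}\Xi_{\ell f}^2)^{1/2}$.

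By orthogonality of the increments, $\E\|\hat h_{\ell f}\|_2^2=\E\sum_t\mu_{t\ell f}$. For fixed functions $v,w$ and a uniform sign $\epsilon$, expanding the fourth power gives $\E\|v+\epsilon w\|_4^4\le(\|v\|_4^2+3\|w\|_4^2)^2$. Hence $\E\|v+\epsilon w\|_4^2\le\|v\|_4^2+3\|w\|_4^2$. Iterating over $t$ and using Lemma~\ref{decomp}, we get $2^\ell\,\E\|\hat w_{\ell f}\|_4^2\le3\E\sum_t\mu_{t\ell f}$. By Minkowski's inequality and \eqref{budget},
\[
\Big(\E\sum_{\ell,f}\Xi_{\ell f}^2\Big)^{1/2}\le(2+\sqrt3)\sqrt{LT}.
\]
So the first sum in \eqref{two} contributes at most $8\sqrt{CLT}$ in expectation.

\paragraph{D.3 The concentrated part:} By Lemma~\ref{decomp}, the increments of $Y_{af}$ satisfy
\[
\Big\|\sum_{\ell\le a}2^\ell b_{t\ell f}\Big\|_2^2\le\sum_\ell2^\ell\|b_{t\ell f}\|_1\Big(2^\ell+2\sum_{\ell'<\ell}2^{\ell'}\Big)\le3\sum_\ell\mu_{t\ell f}.
\]
Thus, for every $a$, their squared norms sum to at most $Q_f:=3\sum_{t,\ell}\mu_{t\ell f}$. By \eqref{budget}, $\sum_fQ_f\le3LT$.

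The files with $a(f)=L-1$ contribute at most $\sqrt C\,(\sum_f\|Y_{L-1,f}\|_2^2)^{1/2}$ to the second sum in \eqref{two}. The expectation of this bound is at most $\sqrt{3CLT}$.

For any other file, $a=a(f)$ satisfies $2^{-a-1}<\sqrt{\rho_f}\le2^{-a}$. So, for every $\lambda>0$,
\[
\sqrt{\rho_f}\,\|Y_{af}\|_2\le2\lambda\rho_f+2^{-a}\big(\|Y_{af}\|_2-\lambda2^{-a}\big)^+ .
\]
These files therefore contribute at most
\[
2\lambda C+\sum_f\sum_{a=0}^{L-1}2^{-a}\big(\|Y_{af}\|_2-\lambda2^{-a}\big)^+ .
\]
For $Q>0$ and $v_a=\lambda2^{-a}/\sqrt Q$, we have
\[
\sum_a2^{-a}\min\Big\{\sqrt Q,\frac{Q^2}{(\lambda2^{-a})^3}\Big\}=\frac Q\lambda\sum_a\min\{v_a,v_a^{-2}\}\le\frac{4Q}\lambda .
\]
By Lemma~\ref{mart}, the expected contribution is at most $2\lambda C+24\E\sum_fQ_f/\lambda\le2\lambda C+72LT/\lambda$. For $\lambda=6\sqrt{LT/C}$ this equals $24\sqrt{CLT}$.

Altogether, the expected maximum over $y$ of the left side of \eqref{two} is at most $(8+\sqrt3+24)\sqrt{CLT}\le34\sqrt{CLT}$. Now \eqref{rad} gives \eqref{goal}. \qed

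\end{document}
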